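\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}

\begin{document}

\title[Lam\'e systems on polyhedra]{Sharp regularity and $W^{2,p}$ solvability for Lam\'e systems on Lipschitz polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mixed displacement--traction problem of isotropic elasticity on Lipschitz polyhedra, with no condition on the angles, the vertices, or the choice of clamped faces. For Poisson ratios in $[0,0.488]$, solutions with $L^2$ data belong to $H^{5/4}$ in every dimension. The problem is well posed in $W^{2,8/7}$ for Poisson ratios in $[-5/6,0.497]$ in dimension three, and in $[0,0.3]$ in every dimension. Both exponents are optimal. The main step is an explicit bound for vertex singularities that is valid in every cone. For the Dirichlet problem, we prove the boundary H\"older estimate and the weak maximum principle on all Lipschitz polyhedra, in every dimension and for all admissible Lam\'e constants.
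\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\bR^n$, $n\geq3$, be a bounded, connected Lipschitz polyhedron. Each face is assigned either to the clamped part $\cD\neq\emptyset$ or to the free part $\cN$. We consider
\begin{equation}
 \left\{
 \begin{aligned}
  -\dv\sigma(u)&=f &&\text{in }\Omega,\\
  u&=0 &&\text{on }\cD,\\
  \sigma(u)\nu&=0 &&\text{on }\cN.
 \end{aligned}
 \right.
 \tag{L}\label{L}
\end{equation}
Here $\nu$ is the outward unit normal, $\epsi(u)$ is the symmetric gradient, and $\sigma(u)=2\mu\epsi(u)+\lambda(\dv u)I$. Throughout,
\[
 \mu>0,\qquad n\lambda+2\mu>0,\qquad \kappa:=\lambda/\mu .
\]
The Poisson ratio is $\kappa/(2+2\kappa)$.

Khandelwal and Li \cite{KL} recently proved $W^{2,p}$ well-posedness, for $p$ close to $1$, for the mixed problem for the Laplacian on such polyhedra and for \eqref{L} on polygons. Their argument needs a boundary H\"older estimate, and for this reason they left \eqref{L} open when $n\geq3$. We address the following question:
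\begin{center}
\textit{in which Sobolev spaces can \eqref{L} be solved on every polyhedron,\\ for every choice of the clamped faces?}
\end{center}

The edge singularities are explicit, so the difficulty lies at the vertices. There the singular exponents are eigenvalues of a non-self-adjoint system on an arbitrary spherical polyhedron. Our first theorem shows that, for a wide range of materials, no vertex is worse than the worst edge.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\bR^n$, $n\geq3$, be a Lipschitz polyhedron with any facewise decomposition.
\begin{enumerate}
\item Suppose that $0\leq\kappa\leq44$, or that $n=3$ and $-4/9\leq\kappa\leq44$. For every $f\in L^2(\Omega)$, the energy solution of \eqref{L} satisfies
\[
 \|u\|_{H^{5/4}(\Omega)}\leq C\|f\|_{L^2(\Omega)}.
\]
\item Suppose that $0\leq\kappa\leq3/2$, or that $n=3$ and $-5/8\leq\kappa\leq180$. For all $p$ in an open interval containing $8/7$ and every $f\in L^p(\Omega)$, problem \eqref{L} has a unique solution $u\in W^{2,p}(\Omega)$, and
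\[
 \|u\|_{W^{2,p}(\Omega)}\leq C\|f\|_{L^p(\Omega)}.
\]
If $n=3$ and $0\leq\kappa\leq20$, the interval contains $[20/19,8/7]$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:sharp}
Neither $5/4$ nor $8/7$ can be replaced by a larger number independent of $\Omega$. See Section~\ref{sec:sharp}.
\end{remark}

Theorem~\ref{thm:main} is a special case of a result for all Lam\'e constants. For $3\leq m\leq n$, put
\begin{equation}\label{eq:P}
 P_m(s,T):=(2+m\kappa)\Big(\frac{m^2}4-s^2+T\Big)\Big(\frac{(m-2)^2}4-s^2+T\Big)-2(m-1)s^2(1+\kappa^2T)
\end{equation}
and
\[
 s_m:=\sup\{s\in[0,m/2-1):\ P_m(s,T)>0\text{ for all }T\geq0\}.
\]
The number $s_m$ is positive and depends only on $m$ and $\kappa$. Let $s_2$ be the edge exponent $\gamma_2$ of Definition~\ref{def:gap}. It is always larger than $1/4$. It is at least $1/2$ if no dihedral angle between $\cD$ and $\cN$ exceeds $\pi$.

\begin{theorem}\label{thm:general}
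Let $\Omega$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $0<s<\min\{s_2,\dots,s_n\}$, the energy solution satisfies $\|u\|_{H^{1+s}(\Omega)}\leq C\|f\|_{L^2(\Omega)}$.
\item Problem \eqref{L} is well posed in $W^{2,p}(\Omega)$, in the sense of Theorem~\ref{thm:main}, whenever $p>1$ and
\[
 \Big|\frac mp-\frac m2-1\Big|<s_m,\qquad m=2,\dots,n.
\]
\end{enumerate}
\end{theorem}

The spectral theory of corner singularities \cite{Ko,Da,KMR,MR} reduces such statements to the absence of eigenvalues in certain strips. For the mixed Lam\'e problem, the closest earlier result is due to Nicaise \cite{Ni}. In dimension three he proved $H^{3/2+\epsi}$ regularity when the angles between $\cD$ and $\cN$ are less than $\pi$ and the vertices satisfy an additional geometric condition. He conjectured that the vertex condition is unnecessary. Theorem~\ref{thm:general} removes it at an explicit cost: it gives $H^{1+s}$ for all $s<s_3$, and $s_3=0.438\ldots$ for Poisson ratio $0.3$. Mazzucato and Nistor \cite{MN} proved well-posedness in weighted $L^2$ spaces near the energy space when no two free faces are adjacent. We know of no earlier exponent above $H^1$ that is valid for all polyhedra and all facewise decompositions.

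Theorem~\ref{thm:main} also gives a convergence rate for finite elements that does not depend on the geometry. Let $u_h$ be the continuous piecewise affine Galerkin solution on a shape-regular mesh of size $h$ that resolves $\cD$. In case (1), C\'ea's lemma, the interpolant of \cite{SZ}, and duality give
\[
 \|\nabla(u-u_h)\|_{L^2(\Omega)}\leq Ch^{1/4}\|f\|_{L^2(\Omega)},\qquad
 \|u-u_h\|_{L^2(\Omega)}\leq Ch^{1/2}\|f\|_{L^2(\Omega)}.
\]

\medskip

Our last theorem concerns the Dirichlet problem. In dimension three, the weak maximum principle for the Lam\'e system is due to Maz'ya and Plamenevskii \cite{MP2} on polyhedra, and to Dahlberg and Kenig \cite{DK} on Lipschitz domains. Its validity on Lipschitz domains with $n\geq4$ is asked in \cite[Problem~3.2.38]{Ke}; see also \cite[Section~7]{KL}. We settle the polyhedral case.

\begin{theorem}\label{thm:dirichlet}
Let $\Omega\subset\bR^n$, $n\geq3$, be a Lipschitz polyhedron, and let $\cD=\p\Omega$. The following hold for all $\mu>0$ and $n\lambda+2\mu>0$.
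\begin{enumerate}
\item There is $\alpha>0$ such that every homogeneous solution $v$ in $B_{2r}(x_0)$, where $x_0\in\overline\Omega$ and $r\leq\operatorname{diam}\Omega$, satisfies
\begin{equation}\label{eq:holder}
 r^\alpha[v]_{C^\alpha(B_r\cap\Omega)}\leq Cr^{1-n/2}\|\nabla v\|_{L^2(B_{2r}\cap\Omega)}.
\end{equation}
\item If $u\in H^1(\Omega)$ and $\dv\sigma(u)=0$, then $\|u\|_{L^\infty(\Omega)}\leq C\|u\|_{L^\infty(\p\Omega)}$.
\item Problem \eqref{L} is well posed in $W^{2,p}(\Omega)$ for $1<p\leq4/3$.
\end{enumerate}
\end{theorem}

To bound the vertex exponents, we test an eigenfunction against its conjugate after rescaling the radial component. This device comes from work on the three-dimensional Dirichlet problem by Maz'ya--Plamenevskii \cite{MP1} and Kozlov--Maz'ya--Schwab \cite{KMS}; see also \cite{KMR}. Our observation is that, for a suitable rescaling, the strain energy density itself has a sign \emph{at every point}. No integration by parts and no Korn inequality enter this step, so the shape of the cone and the position of the free faces play no role. We then pass to global estimates through the Whitney reduction of \cite{KL}, with a duality argument in place of the H\"older estimate.

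Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:strips} contains the spectral bounds. Sections~\ref{sec:local} and~\ref{sec:global} give the local and global estimates. Uniqueness and the three theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:discussion} describes the limits of the method.

\section{Definitions and model cones}\label{sec:def}

\subsection{Function spaces}
Norms over balls and cubes are taken over their intersections with the domain. Constants may depend on $\Omega$, $\cD$, $\lambda$, $\mu$, and the exponents. Let $H^1_\cD$ be the space of $H^1$ vector fields with zero trace on $\cD$, and put
\[
 \cE(u,\varphi):=\int_\Omega\sigma(u):\epsi(\varphi).
\]
By Korn's inequality, $\cE$ is coercive on $H^1_\cD$. The \emph{energy solution} is the field $u\in H^1_\cD$ with $\cE(u,\varphi)=\int f\cdot\varphi$ for all $\varphi\in H^1_\cD$. For solutions in $W^{2,p}$, both boundary conditions are understood as traces.

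We call $v$ a \emph{homogeneous solution in a ball $B$} if $v\in H^1(B\cap\Omega)$, $v=0$ on $B\cap\cD$, and $\cE(v,\varphi)=0$ for all $\varphi\in H^1_\cD$ supported in $B$.

\subsection{Skeletons and pencils}
Triangulate $\p\Omega$ so that each closed face is a union of simplices. Let $\Sigma_m$ be the union of the closed simplices of dimension $n-m$, let $\Sigma_{n+1}=\emptyset$, and put
\[
 \delta(x):=\dist(x,\Sigma_2).
\]
Take $x_0\in\Sigma_m\setminus\Sigma_{m+1}$, and consider the ball about $x_0$ of radius $c\dist(x_0,\Sigma_{m+1})$, or of radius $c$ if $m=n$. If $c=c(\Omega)$ is small, then in this ball $\Omega$ coincides, after a rigid motion, with a wedge
\[
 \bR^{n-m}\times K=\{(x',y):y\in K\}.
\]
Here $K\subset\bR^m$ is a Lipschitz polyhedral cone with a facewise decomposition, and $\Sigma_m$ corresponds to $\{y=0\}$. Only finitely many such \emph{model cones} occur. For $m=1$, the wedge is a half-space with a single boundary condition.

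On fields depending only on $y$, the system splits into the Lam\'e system in $\bR^m$ and $n-m$ scalar Laplace equations. Denote the corresponding form on $K$ by $\cE_K$. For $m\geq2$, write
\[
 r=|y|,\quad \omega=y/r,\quad G=K\cap S^{m-1},\quad h=m/2,\quad d=m-1.
\]
For $w=s+i\tau$ and complex fields $U,V\in H^1_\cD(G)$, define the bilinear form
\[
 b_w(U,V):=\int_G\sigma(r^{1-h+w}U):\epsi(r^{1-h-w}V)\big|_{r=1}\,d\omega.
\]
We call $w$ an \emph{eigenvalue} if $b_w(U,\cdot)=0$ for some $U\neq0$. Equivalently, $r^{1-h+w}U$ solves the homogeneous problem away from the vertex. The line $\re w=0$ is the threshold of finite energy.

Apply Korn's inequality to $\eta(r)r^{i\tau}U$, where $\eta\in C_c^\infty(0,\infty)$ is fixed. For bounded $s$, this gives
\[
 \re b_w(U,\overline U)\geq c\big(\|\nabla U\|_{L^2(G)}^2+\tau^2\|U\|_{L^2(G)}^2\big)-C\|U\|_{L^2(G)}^2.
\]
By the analytic Fredholm theorem, the operator $\mathfrak A(w)$ defined by $b_w$ has a meromorphic inverse, with finitely many poles in each vertical strip. For large $|\tau|$, this inverse is uniformly bounded with respect to the norm $\|\nabla U\|+(1+|w|)\|U\|$ and its dual.

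\begin{definition}\label{def:gap}
For $2\leq m\leq n$, let $\gamma_m$ be the largest number in $(0,m/2]$ such that no model cone in $\bR^m$ has an eigenvalue with $0<\re w<\gamma_m$.
\end{definition}

For a scalar component, testing with $\overline U$ gives $\|\nabla U\|^2=(w^2-(h-1)^2)\|U\|^2$. The scalar eigenvalues are therefore real and satisfy $|w|\geq h-1$, with strict inequality for the Dirichlet problem. For $m\geq3$, it remains to study the Lam\'e system in $\bR^m$.

\section{Eigenvalue-free strips}\label{sec:strips}

In this section, derivatives of fields on $G$ are covariant derivatives on the sphere, and
\[
 z:=h^2-w^2,\qquad \xi:=\re z=h^2-s^2+\tau^2.
\]

\subsection{A pointwise inequality for the mixed problem}

\begin{proposition}\label{prop:cone}
Let $m\geq3$, $|s|<m/2-1$, and $P_m(s,\tau^2)>0$. Then $w=s+i\tau$ is not an eigenvalue of the Lam\'e system in $K\subset\bR^m$, whatever the cone and the decomposition.
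\end{proposition}

\begin{proof}
Consider $u=r^\beta(a\omega+W)$, where $a$ is a function on $G$ and $W$ is a tangent field. Let $t=\dv W$, and let $E$ be the trace-free symmetric part of $\nabla W$. At $r=1$,
\begin{equation}\label{eq:grad}
 \p_ru=\beta(a\omega+W),\qquad
 \p_eu=(\p_ea-W\cdot e)\,\omega+ae+\nabla_eW\quad\text{for }e\perp\omega.
\end{equation}
Hence the radial, shear, and tangential blocks of $\epsi(u)$ are
\begin{equation}\label{eq:blocks}
 \beta a,\qquad \tfrac12\big(\nabla a+(\beta-1)W\big),\qquad E+(a+t/d)I,
\end{equation}
and $\dv u=(\beta+d)a+t$.

\medskip\noindent\textbf{Step 1: The test function.}
Suppose that $b_w(U,\cdot)=0$. Since $w\neq h$, we may write
\[
 U=(h-w)\psi\,\omega+W,\qquad\text{and we set}\qquad V:=(h+w)\overline\psi\,\omega+\overline W.
\]
The field $V$ is a smooth matrix times $\overline U$, so $V\in H^1_\cD(G)$. Put $u=r^\beta U$ and $u^*=r^{\beta^*}V$, where $\beta=1-h+w$ and $\beta^*=1-h-w$. Note that
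\[
 1-\beta=\beta^*+d=h-w,\qquad 1-\beta^*=\beta+d=h+w,\qquad \beta\beta^*+d=z.
\]
By \eqref{eq:blocks}, the shear blocks of $u$ and $u^*$ are
\[
 \tfrac12(h-w)(\nabla\psi-W)\qquad\text{and}\qquad\tfrac12(h+w)\overline{(\nabla\psi-W)},
\]
while $\dv u=z\psi+t$ and $\dv u^*=z\overline\psi+\overline t$. With $k=\kappa/2$, the density $\Phi:=\frac1{2\mu}\sigma(u):\epsi(u^*)$ at $r=1$ is therefore
\begin{align*}
 \Phi={}&|E|^2+\frac z2|\nabla\psi-W|^2+(1+k)z^2|\psi|^2+\Big(k+\frac1d\Big)|t|^2\\
 &+(kz+h-w)\psi\overline t+(kz+h+w)\overline\psi t .
\end{align*}

\medskip\noindent\textbf{Step 2: Positivity.}
Multiplying by $\overline z$ and taking the real part, we get
\begin{equation}\label{eq:density}
 \re(\overline z\Phi)=\xi|E|^2+\frac{|z|^2}2|\nabla\psi-W|^2+H(\psi,t),
\end{equation}
where
\[
 H(\psi,t)=(1+k)\xi|z|^2|\psi|^2+\Big(k+\frac1d\Big)\xi|t|^2+2\re\big[(k|z|^2+\zeta)\psi\overline t\,\big]
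\]
and
\[
 \zeta=\tfrac12\big(\overline z(h-w)+z(h+\overline w)\big)=(h-w)(h+\overline w)(h+i\tau).
\]
The first expression for $\zeta$ gives $\re\zeta=h\xi$, and the second gives $|\zeta|^2=|z|^2(\xi+s^2)$. Since $|z|^2=\xi^2+4s^2\tau^2$, the determinant of the Hermitian form $H$, divided by $|z|^2$, is
\begin{align*}
 &(1+k)\Big(k+\frac1d\Big)\xi^2-k^2(\xi^2+4s^2\tau^2)-mk\xi-\xi-s^2\\
 &\qquad=\frac{1+mk}{d}\,\xi(\xi-d)-s^2(1+\kappa^2\tau^2)=\frac{P_m(s,\tau^2)}{2d}>0.
\end{align*}
The diagonal entries of $H$ are positive, because $\xi>0$ and $k>-1/m$. Thus $H$ is positive definite.

Now $\int_G\mu\Phi=\frac12b_w(U,V)=0$, so every term in \eqref{eq:density} vanishes almost everywhere. It follows that $\psi=0$, and then $W=\nabla\psi=0$.
\end{proof}

\begin{remark}
The proof uses no regularity of $G$. It also applies when $\lambda$ and $\mu$ are bounded measurable functions of $\omega$, provided that the hypotheses hold almost everywhere. The same strip is thus free of eigenvalues at a junction of several isotropic materials, whatever the contrast in $\mu$.
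\end{remark}

Since $P_m$ decreases in $s\in[0,m/2-1]$, Proposition~\ref{prop:cone} yields
\begin{equation}\label{eq:gap}
 \gamma_m\geq s_m,\qquad m=3,\dots,n.
\end{equation}

\begin{lemma}\label{lem:values}
The following bounds hold.
\begin{enumerate}
\item $s_3>1/8$ for $-5/8\leq\kappa\leq180$, $s_3>1/4$ for $-4/9\leq\kappa\leq44$, and $s_3>7/20$ for $0\leq\kappa\leq20$.
\item $s_m>3m/8-1$ for $m\geq3$ and $0\leq\kappa\leq3/2$.
\item $s_m>1/4$ for $m\geq4$ and $0\leq\kappa\leq44$.
\end{enumerate}
\end{lemma}

\begin{proof}
Positivity of $P_m(s,\cdot)$ on $[0,\infty)$ is an open condition in $s$, so it implies $s_m>s$. Since $P_m$ is concave in $\kappa$, it is enough to check the endpoints of each interval.

(1) At the left endpoints $(s,\kappa)=(\frac18,-\frac58)$, $(\frac14,-\frac49)$, $(\frac7{20},0)$, all coefficients of $P_3(s,\cdot)$ are positive. At the right endpoints, $P_3(s,T)$ is bounded below by
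\[
 542T^2-687T+283,\qquad 134T^2-166T+54,\qquad 62T^2-57T+16,
\]
respectively. Each of these has negative discriminant.

(2) Let $s=3m/8-1$, and put
\[
 A=\frac{m^2}4-s^2=\frac{(m+8)(7m-8)}{64},\qquad B=\frac{(m-2)^2}4-s^2=\frac{m(7m-16)}{64}.
\]
From $m>\frac83s$ and $7m-16>\frac{56}3s$, we obtain $B>\frac79s^2$ and $AB>\frac{49}{576}m(m+8)s^2>(m-1)s^2$. The product $(A+T)(B+T)$ is at least $AB$ and at least $4BT$. Hence, for $0\leq\kappa\leq3/2$,
\[
 P_m(s,T)\geq2\big(AB-(m-1)s^2\big)+2m\kappa T(2B-\kappa s^2)>0.
\]

(3) The case $\kappa=0$ follows from (2). For $\kappa=44$ and $m\geq4$,
\[
 \frac{P_m(1/4,T)}{m-1}\geq44(T^2+4T+3)-\frac18-242T>0.\qedhere
\]
\end{proof}

\subsection{The Dirichlet problem}
For $m=3$, the next result is due to Maz'ya and Plamenevskii \cite{MP1}.

\begin{proposition}\label{prop:dircone}
Let $m\geq3$ and $\overline G\neq S^{m-1}$. The Dirichlet problem for the Lam\'e system in $K$ has no eigenvalue with $|\re w|\leq m/2-1$.
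\end{proposition}

\begin{proof}
In this strip, $\xi\geq d$. Let $U=a\omega+W$ be an eigenfunction, extended by zero to the sphere, and let $t=\dv W$. With $L^2$ norms on the sphere, put
\[
 X=\|\nabla a\|^2,\quad Y=\|a\|^2,\quad N=\|\nabla W\|^2,\quad M=\|W\|^2,\quad T=\|t\|^2,\quad J=\int a\overline t.
\]
Then
\begin{equation}\label{eq:CS}
 |J|^2\leq XM,\qquad |J|^2\leq YT,\qquad T\leq dN.
\end{equation}
Write $W=\nabla\phi+W_0$ with $\dv W_0=0$, and let $M_0=\|\nabla\phi\|^2\leq M$. The first nonzero eigenvalue of the sphere is $d$, so $M_0\leq T/d$. Also, $|J|^2\leq XM_0$. The Bochner formula gives $N=\|\nabla^2\phi\|^2+\|\nabla W_0\|^2\geq T-(d-1)M_0$. Consequently,
\begin{equation}\label{eq:bochner}
 XT\geq d|J|^2,\qquad d(N+M)\geq2T.
\end{equation}

Under Dirichlet conditions, we may use the density $\nabla u:\nabla u^*+b\dv u\dv u^*$, where $b=1+\kappa>0$. We test with $V=\overline a\omega$ and with $V=\overline W$. By \eqref{eq:grad} and an integration by parts,
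\begin{align*}
 X+(1+b)zY&=-\big(2+b(h-w)\big)\overline J,\\
 N+(z-d+1)M+bT&=-\big(2+b(h+w)\big)J.
\end{align*}
If $J=0$, the real parts give $U=0$. Hence $J\neq0$ and $YM>0$. Multiplying the two identities, we find
\begin{equation}\label{eq:product}
 \big(X+(1+b)zY\big)\big(N+(z-d+1)M+bT\big)-(4+2mb+b^2z)|J|^2=0.
\end{equation}
This is a quadratic equation in $z$ with real coefficients. The leading coefficient is $(1+b)YM$. By \eqref{eq:CS}, the coefficient of $z$ is at least $-(d-1)(1+b)YM$. A nonreal root thus has real part at most $(d-1)/2$. We conclude that $z$ is real and $z\geq d$.

Now write the left side of \eqref{eq:product} as $c_0+c_1b+c_2b^2$. By \eqref{eq:CS} and \eqref{eq:bochner},
\begin{align*}
 c_0&\geq(X+dY)(M+N)-4|J|^2\geq\big(\sqrt{XM}+\sqrt{YT}\big)^2-4|J|^2\geq0,\\
 c_1&\geq XT+dYT+dY(N+M)-2(d+1)|J|^2\geq0,\\
 c_2&=z(YT-|J|^2)\geq0.
\end{align*}
Therefore $c_0=0$, which forces $|J|^2=XM=YT$. So $\nabla a$ is a constant multiple of $W$, and $t$ is a constant multiple of $a$. Then $a$ is a nonzero spherical harmonic that vanishes on an open set, which is impossible.
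\end{proof}

\subsection{Edges}
The following bounds are classical; see \cite{Ni,Ro}. We recall the short proof.

\begin{lemma}\label{lem:edge}
We have $\gamma_2>1/4$. If no dihedral angle between $\cD$ and $\cN$ exceeds $\pi$, then $\gamma_2\geq1/2$. If $\cD=\p\Omega$, then $\gamma_2>1/2$.
\end{lemma}

\begin{proof}
Consider a sector of angle $\vartheta<2\pi$. The least positive scalar eigenvalue is $\pi/\vartheta$ if both sides carry the same condition, and $\pi/(2\vartheta)$ otherwise. Put $\varkappa=(\lambda+3\mu)/(\lambda+\mu)>1$. By \cite{Wi,Ro}, the nonzero Lam\'e eigenvalues in the free, clamped, and mixed cases satisfy, respectively,
\begin{gather*}
 \sin^2w\vartheta=w^2\sin^2\vartheta,\qquad \varkappa^2\sin^2w\vartheta=w^2\sin^2\vartheta,\\
 \varkappa\cos^2w\vartheta+\tfrac14(\varkappa-1)^2=w^2\sin^2\vartheta.
\end{gather*}
For $0<s\leq1/2$, concavity gives $\sin s\vartheta\geq2s\sin(\vartheta/2)>s|\sin\vartheta|$. Hence
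\[
 |\sin w\vartheta|^2=\sin^2s\vartheta+\sinh^2\tau\vartheta>|w|^2\sin^2\vartheta,
\]
which excludes the first two equations.

For the third, assume that $0<s\leq1/4$, or that $\vartheta\leq\pi$ and $0<s<1/2$. Then $2s\vartheta<\pi$. The imaginary part of the equation is $-\frac\varkappa2\sin2s\vartheta\,\sinh2\tau\vartheta=2s\tau\sin^2\vartheta$, so $\tau=0$. Finally, $|\sin\vartheta|\leq2|\cos(\vartheta/2)|$ and $|\sin\vartheta|\leq4\cos(\vartheta/4)$. In both cases $\cos s\vartheta\geq s|\sin\vartheta|$, so there is no real root either. The strict inequalities follow because each strip contains finitely many eigenvalues.
\end{proof}

\section{Weighted reverse H\"older estimates}\label{sec:local}

\subsection{Estimates in cones and wedges}
We begin with a variational form of Kondrat'ev's theorem \cite{Ko}; see also \cite{Da,KMR}.

\begin{lemma}\label{lem:mellin}
Let $K\subset\bR^m$ be a model cone, and let $0<s<\gamma_m$. Suppose that $v\in H^1_\cD(K)$ and $F,f\in L^2(K)$ have bounded support, and that $\cE_K(v,\varphi)=\int_K(F:\nabla\varphi+f\cdot\varphi)$ for all $\varphi\in H^1_\cD(K)$. Then
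\[
 \|r^{-s}\nabla v\|_{L^2(K)}\leq C\big(\|r^{-s}F\|_{L^2(K)}+\|r^{1-s}f\|_{L^2(K)}\big).
\]
\end{lemma}

\begin{proof}
Assume that the right side is finite. Choose $\epsilon>0$ so that there is no eigenvalue with $-\epsilon\leq\re w<0$. By Hardy's inequality along rays, $r^{\epsilon-1}v\in L^2$. The Mellin transform $\hat v(w)=\int_0^\infty r^{h-2-w}v(r\,\cdot)\,dr$ is therefore square integrable on $\re w=-\epsilon$. On this line it satisfies $\mathfrak A(w)\hat v(w)=\ell_w$, where
\[
 \ell_w(V)=\int_K\big(F:\nabla(r^{1-h-w}V)+f\cdot r^{1-h-w}V\big).
\]
The functional $\ell_w$ is holomorphic for $\re w<s$. By Plancherel's theorem, its dual norm is uniformly square integrable on the vertical lines with $-\epsilon\leq\re w\leq s$.

Shifting the line of inversion to $\re w=s$ gives $v=v_s+v_0$. Here $v_s$ satisfies the desired bound, and $v_0$ is a finite sum of terms $r^{1-h+i\tau}(\log r)^jU(\omega)$, which come from the poles on $\re w=0$. The gradient of such a sum is square integrable near the vertex only if it vanishes identically. Hence $\nabla v=\nabla v_s$.
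\end{proof}

\begin{lemma}\label{lem:wedge}
Let $0<s<\gamma_m$, and let $v$ be a homogeneous solution in $B_4$ for the wedge $\bR^{n-m}\times K$. Then
\[
 \sup_{|x'|<1}\int_{K\cap\{|y|<1\}}|y|^{-2s}|\nabla v(x',y)|^2\,dy\leq C\|\nabla v\|_{L^2(B_4)}^2.
\]
\end{lemma}

\begin{proof}
If the wedge has no clamped face, subtract the mean of $v$. By the Poincar\'e inequality, we may then normalize $\|v\|_{H^1(B_4)}=1$. Difference quotients and the Caccioppoli inequality show that every $\p_{x'}^\alpha v$ is a homogeneous solution in smaller balls. By the Sobolev embedding in $x'$, the bounds
\begin{equation}\label{eq:iteration}
 \sup_{|x'|<1}\big\||y|^{-s_0}\nabla\p_{x'}^\alpha v(x',\cdot)\big\|_{L^2(K\cap\{|y|<\rho\})}\leq C_{\alpha,\rho}
 \quad\text{for all }\alpha\text{ and }\rho<2
\end{equation}
hold with $s_0=0$.

Assume \eqref{eq:iteration} for some $s_0<s$, and let $s_1=\min\{s,s_0+1\}$. For fixed $x'$, the field $\tilde v=\p_{x'}^\alpha v$ solves the equation of Lemma~\ref{lem:mellin} in $\{|y|<2\}$, with
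\[
 |F|\leq C|\nabla_{x'}\tilde v|,\qquad |f|\leq C|\nabla\nabla_{x'}\tilde v|.
\]
By \eqref{eq:iteration}, $|y|^{1-s_1}\nabla\nabla_{x'}\tilde v$ is locally bounded in $L^2$. Since $s_1<m/2$, Hardy's inequality along rays gives the same for $|y|^{-s_1}\nabla_{x'}\tilde v$. Apply Lemma~\ref{lem:mellin} to $\eta(y)\tilde v$, where $\eta$ is a cutoff equal to $1$ on $\{|y|<\rho\}$. The terms containing $\nabla\eta$ are supported away from the vertex. We obtain \eqref{eq:iteration} with $s_1$ in place of $s_0$, and we reach $s$ in finitely many steps.
\end{proof}

\subsection{Estimates in the polyhedron}

\begin{proposition}\label{prop:local}
Let $1\leq q\leq\infty$ and $\theta\in\bR$ satisfy
\begin{equation}\label{eq:cond}
 \theta+\frac m2-\frac mq<\gamma_m,\qquad m=2,\dots,n.
\end{equation}
If $v$ is a homogeneous solution in $B_{2r}(x_0)$, where $x_0\in\overline\Omega$ and $r\leq\operatorname{diam}\Omega$, then
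\begin{equation}\label{eq:local}
 r^{-n/q}\big\|\min\{\delta/r,1\}^{-\theta}\nabla v\big\|_{L^q(B_r)}\leq Cr^{-n/2}\|\nabla v\|_{L^2(B_{2r})}.
\end{equation}
\end{proposition}

\begin{proof}
We show by induction on $m=1,\dots,n$ that \eqref{eq:local} holds when $B_{2r}\cap\Sigma_{m+1}=\emptyset$. For $m=1$, we have $\delta\geq r$ on $B_r$, and the claim follows from the interior and half-space gradient bounds \cite{ADN}.

Let $m\geq2$. Cover $B_r\cap\Omega$ by a bounded number of balls of radius comparable to $r$, of two kinds. For the first kind, the doubled ball lies in $B_{2r}\setminus\Sigma_m$, and the induction hypothesis applies. For the second kind, the center lies on $\Sigma_m$, and the ball enlarged eight times lies in $B_{2r}$ and in a wedge chart. After rescaling, it remains to bound $\|\delta^{-\theta}\nabla v\|_{L^q(B_{1/2})}$ in a wedge when $\|\nabla v\|_{L^2(B_4)}=1$.

Choose $s\in(0,\gamma_m)$ with $s>\theta+m/2-m/q$. For dyadic $t\leq1/2$, let $A_t$ be the part of the wedge in $B_{1/2}$ where $t/2<|y|\leq t$. Cover $A_t$ by at most $Ct^{m-n}$ balls $B'$ of radius $t/8$ centered in $A_t$. Each $2B'$ misses $\Sigma_m$, and $\delta\leq2t$ on it. Lemma~\ref{lem:wedge} gives $t^{-n/2}\|\nabla v\|_{L^2(2B')}\leq Ct^{s-m/2}$. By the induction hypothesis,
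\[
 \|\delta^{-\theta}\nabla v\|_{L^q(A_t)}\leq Ct^{(m-n)/q}\,t^{n/q-\theta}\,t^{s-m/2}=Ct^{s-\theta-m/2+m/q}.
\]
The exponent is positive, so we can sum over $t$.
\end{proof}

\begin{corollary}\label{cor:Lq}
Let $2\leq q<\infty$, and suppose that $m/2-1-m/q<\gamma_m$ for $m=2,\dots,n$. For $v$ as in Proposition~\ref{prop:local},
\[
 r^{-n/q}\|v\|_{L^q(B_r)}\leq Cr^{-n/2}\big(\|v\|_{L^2(B_{2r})}+r\|\nabla v\|_{L^2(B_{2r})}\big).
\]
\end{corollary}

\begin{proof}
On a bounded Lipschitz domain $O$, the inequality of Boas and Straube \cite{BS} states that
\[
 \|v-v_O\|_{L^q(O)}\leq C\|\dist(\cdot,\p O)\nabla v\|_{L^q(O)},
\]
where $v_O$ is the mean of $v$. Cover $B_r\cap\Omega$ by boundedly many interior balls and coordinate cylinders $O\subset\Omega$ of size $cr$. On each of them, $\dist(\cdot,\p O)\leq\min\{\delta,r\}$. Now use Proposition~\ref{prop:local} with $\theta=-1$.
\end{proof}

\section{A Whitney decomposition and global estimates}\label{sec:global}

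\begin{proposition}\label{prop:global}
Let $1<p\leq2$ and $0\leq\theta\leq1$ satisfy
\begin{equation}\label{eq:cond2}
 \theta+\frac m2-\frac mp<\gamma_m,\qquad \frac mp-\frac m2-1<\gamma_m,\qquad m=2,\dots,n.
\end{equation}
For $f\in L^2(\Omega)$, the energy solution of \eqref{L} satisfies
\[
 \|\delta^{-\theta}\nabla u\|_{L^p(\Omega)}+\|\delta^{1-\theta}D^2u\|_{L^p(\Omega)}\leq C\|f\|_{L^p(\Omega)}.
\]
\end{proposition}

\begin{proof}
Choose $1<p_0<p<q$ so that \eqref{eq:cond} holds for $(q,\theta)$ and Corollary~\ref{cor:Lq} holds with exponent $p_0'$. This is possible by \eqref{eq:cond2}. Extend $f$ by zero, and fix a cube $Q_0\supset\overline\Omega$.

By \emph{Whitney cubes} we mean the maximal dyadic subcubes $R\subset Q_0$ with $20R\cap\Sigma_2=\emptyset$. On $10R$, the function $\delta$ is comparable to the side length $\ell(R)$. Let $\mathcal Q$ be the family of dyadic cubes $Q\subsetneq Q_0$ that contain a Whitney cube, and let $\widehat Q$ be the parent of $Q$. Let $u_R^0$ and $u_Q$ be the energy solutions with data $f\chi_{5R}$ and $f\chi_{5\widehat Q\setminus5Q}$. For every Whitney cube $R$,
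\begin{equation}\label{eq:telescope}
 u=u_R^0+\sum_{Q\in\mathcal Q,\ Q\supset R}u_Q.
\end{equation}

We estimate the pieces by duality. For $F\in L^2(\Omega)$, let $v_F\in H^1_\cD$ solve $\cE(v_F,\varphi)=\int F:\nabla\varphi$. Since $n\geq3$, the Sobolev inequality gives, for every cube $Q$,
\begin{equation}\label{eq:dual}
 \|\nabla v_F\|_{L^2(\Omega)}+\ell(Q)^{-1}\|v_F\|_{L^2(Q)}\leq C\|F\|_{L^2(\Omega)}.
\end{equation}

\medskip\noindent\textbf{Step 1: Nearby data.}
Let $F\in L^{p'}$ be supported in $R$. The interior and half-space $W^{1,p'}$ estimates in $10R$, together with \eqref{eq:dual}, give $\|v_F\|_{L^{p'}(5R)}\leq C\ell(R)\|F\|_{L^{p'}}$. Since $\int F:\nabla u_R^0=\int_{5R}f\cdot v_F$ and $\theta\leq1$,
\begin{equation}\label{eq:near}
 \|\delta^{-\theta}\nabla u_R^0\|_{L^p(R)}\leq C\|f\|_{L^p(5R)}.
\end{equation}

\medskip\noindent\textbf{Step 2: Distant data.}
Let $Q\in\mathcal Q$, $r=\ell(Q)$, and $M_Q=r^{-n/p_0}\|f\|_{L^{p_0}(5\widehat Q)}$. If $F$ is supported in $2Q$, then $v_F$ is a homogeneous solution outside $2Q$. By Corollary~\ref{cor:Lq} and \eqref{eq:dual},
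\[
 \Big|\int F:\nabla u_Q\Big|=\Big|\int_{5\widehat Q\setminus5Q}f\cdot v_F\Big|\leq Cr^{1+n/2}M_Q\|F\|_{L^2}.
\]
Thus $r^{-n/2}\|\nabla u_Q\|_{L^2(2Q)}\leq CrM_Q$. Since $u_Q$ is a homogeneous solution in $5Q$, Proposition~\ref{prop:local} yields
\begin{equation}\label{eq:far}
 \|\delta^{-\theta}\nabla u_Q\|_{L^q(Q)}\leq C|Q|^{1/q}M_Q.
\end{equation}

\medskip\noindent\textbf{Step 3: Summation.}
The set $\Sigma_2$ lies in finitely many planes of codimension two. Hence, for every cube $Q$,
\begin{equation}\label{eq:volume}
 |Q\cap\{\delta<t\}|\leq C\big(t/\ell(Q)\big)^2|Q|.
\end{equation}
On each $Q\in\mathcal Q$ we have $\delta\leq C\ell(Q)$. So \eqref{eq:volume} implies that $\sum_{Q\in\mathcal Q,\,Q\subset Q'}|Q|\leq C|Q'|$ for every dyadic cube $Q'$. Apply this to the maximal cubes with $M_Q>t$, and integrate in $t$. With $\mathcal M$ the Hardy--Littlewood maximal operator, we get
\begin{equation}\label{eq:carleson}
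 \sum_{Q\in\mathcal Q}|Q|M_Q^p\leq C\int\big(\mathcal M|f|^{p_0}\big)^{p/p_0}\leq C\|f\|_{L^p}^p.
\end{equation}

For $j\geq0$, let $E_{Q,j}$ be the union of the Whitney cubes in $Q$ of side length $2^{-j}\ell(Q)$. By \eqref{eq:volume}, $|E_{Q,j}|\leq C4^{-j}|Q|$. For fixed $j$, these sets are disjoint. H\"older's inequality, \eqref{eq:far}, and \eqref{eq:carleson} give
\[
 \Big\|\sum_{Q\in\mathcal Q}\chi_{E_{Q,j}}\delta^{-\theta}\nabla u_Q\Big\|_{L^p(\Omega)}^p\leq C4^{-j(1-p/q)}\|f\|_{L^p}^p.
\]
We sum the norms over $j$, and use \eqref{eq:telescope}, \eqref{eq:near}, and the bounded overlap of the cubes $5R$. This bounds $\delta^{-\theta}\nabla u$.

Finally, as in \cite[Section~3]{KL}, the interior and half-space estimates give
\[
 \|D^2u\|_{L^p(R)}\leq C\big(\|f\|_{L^p(2R)}+\ell(R)^{-1}\|\nabla u\|_{L^p(2R)}\big).
\]
Multiplying by $\ell(R)^{1-\theta}$ and summing the $p$th powers completes the proof.
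\end{proof}

\section{Uniqueness and proofs of the theorems}\label{sec:proofs}

\subsection{Uniqueness}
A solution in $W^{2,8/7}$ may have infinite energy, so uniqueness needs a separate argument.

\begin{proposition}\label{prop:unique}
Let $1<p<2$, and suppose that $m/p-m/2-1<\gamma_m$ for $m=2,\dots,n$. If $u\in W^{2,p}(\Omega)$ solves \eqref{L} with $f=0$, then $u=0$.
\end{proposition}

\begin{proof}
Since $p<2$, Hardy's inequality for planes of codimension two gives $\delta^{-1}\nabla u\in L^p$. Let $v$ be the energy solution with datum $g\in C_c^\infty(\Omega)$. It is smooth on $\overline\Omega\setminus\Sigma_2$. By Corollary~\ref{cor:Lq} and Proposition~\ref{prop:local} with $(q,\theta)=(p',-1)$, both $v$ and $\delta\nabla v$ belong to $L^{p'}$. In particular, the integral $\cE(u,v)$ converges absolutely.

Let $\eta_t=\min\{1,(\delta/t-1)_+\}$. The field $\eta_tv$ is Lipschitz and vanishes on $\cD$, so $\cE(u,\eta_tv)=0$. Hence
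\[
 |\cE(u,v)|\leq C\int_{\{\delta<2t\}}\delta^{-1}|\nabla u|\,\big(|v|+\delta|\nabla v|\big).
\]
Letting $t\to0$ gives $\cE(u,v)=0$.

Next, let $u_t$ be the piecewise affine Scott--Zhang interpolant \cite{SZ} of $u$ on a shape-regular, quasi-uniform mesh of size $t$ that resolves $\cD$. It belongs to $H^1_\cD$. For each element $S$, with $S^*$ the union of the adjacent elements,
\[
 \|\nabla(u-u_t)\|_{L^p(S)}\leq Ct\|D^2u\|_{L^p(S^*)}.
\]
Combining this with the rescaled Hardy inequality on $S$, we get
\[
 \|\delta^{-1}\nabla(u-u_t)\|_{L^p(S)}\leq C\min\{1,t/\dist(S,\Sigma_2)\}\,\|D^2u\|_{L^p(S^*)}.
\]
By dominated convergence, $\delta^{-1}\nabla(u-u_t)\to0$ in $L^p(\Omega)$. Therefore
\[
 \int g\cdot u=\lim_{t\to0}\int g\cdot u_t=\lim_{t\to0}\cE(u_t,v)=\cE(u,v)=0.
\]
Since $g$ is arbitrary, $u=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:general} and \ref{thm:main}}\label{sec:mainproof}
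By \eqref{eq:gap}, it suffices to prove Theorem~\ref{thm:general} with $\gamma_m$ in place of $s_m$.

For (1), note that $s<\gamma_2\leq1$, and apply Proposition~\ref{prop:global} with $p=2$ and $\theta=s$. Let $\mathsf K(t)$ be the $K$-functional of $\nabla u$ for the pair $(L^2(\Omega),H^1(\Omega))$. Splitting $\nabla u$ with the cutoff $\eta_t$ above, we obtain
\[
 \mathsf K(t)\leq C\|\nabla u\|_{L^2(\{\delta<2t\})}+t\|D^2u\|_{L^2(\{\delta>t\})}+t\|\nabla u\|_{L^2(\Omega)}.
\]
By Fubini's theorem,
\[
 \|\nabla u\|_{H^s(\Omega)}^2\leq C\int_0^1t^{-2s}\mathsf K(t)^2\,\frac{dt}t
 \leq C\big(\|\delta^{-s}\nabla u\|_{L^2}^2+\|\delta^{1-s}D^2u\|_{L^2}^2\big)\leq C\|f\|_{L^2}^2.
\]

For (2), the hypothesis is \eqref{eq:cond2} with $\theta=1$, and the case $m=2$ forces $p<2$. Proposition~\ref{prop:global} and the Poincar\'e inequality give $\|u\|_{W^{2,p}}\leq C\|f\|_{L^p}$ for $f\in L^2$. Existence for $f\in L^p$ follows by density, and Proposition~\ref{prop:unique} gives uniqueness. This proves Theorem~\ref{thm:general}.

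Theorem~\ref{thm:main} now follows from Lemmas~\ref{lem:values} and~\ref{lem:edge}. Part (1) is immediate. For part (2), at $p=8/7$ the quantity $|m/p-m/2-1|$ equals $1/4$ if $m=2$, and $3m/8-1$ if $m\geq3$. For $20/19\leq p\leq8/7$, it is at most $1/4$ if $m=2$, and at most $7/20$ if $m=3$. \qed

\subsection{Proof of Theorem \ref{thm:dirichlet}}
By Proposition~\ref{prop:dircone} and Lemma~\ref{lem:edge},
\[
 \gamma_2>1/2,\qquad \gamma_m>m/2-1\quad\text{for }m\geq3.
\]
If $1<p\leq4/3$, then $|m/p-m/2-1|<\gamma_m$ for all $m$. So (3) follows from Section~\ref{sec:mainproof}. The same section shows that energy solutions with $L^2$ data belong to $H^{3/2+\epsilon}(\Omega)$ for some $\epsilon>0$.

For (1), choose $\alpha\in(0,1)$ with $\alpha<\gamma_m-(m/2-1)$ for all $m$. Apply Proposition~\ref{prop:local} with $q=\infty$ and $\theta=\alpha-1$. Since $\delta\geq\dist(\cdot,\p\Omega)$, a covering gives
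\[
 |\nabla v(x)|\leq C\min\{\dist(x,\p\Omega)/r,1\}^{\alpha-1}\,r^{-n/2}\|\nabla v\|_{L^2(B_{2r})},\qquad x\in B_{3r/2}\cap\Omega.
\]
Integration along non-tangential paths gives \eqref{eq:holder}.

For (2), fix $x_0\in\Omega$, and put $\rho=\dist(x_0,\p\Omega)$ and $B=B_{\rho/2}(x_0)$. Let $v$ be the energy solution with a datum $g$ satisfying $|g|\leq\rho^{-n}\chi_B$. Since $v\in H^{3/2+\epsilon}$ and $\cE(u,v)=0$, Green's formula gives
\begin{equation}\label{eq:green}
 \int_\Omega g\cdot u=-\int_{\p\Omega}u\cdot\sigma(v)\nu.
\end{equation}
We claim that
\begin{equation}\label{eq:decay}
 \|\nabla v\|_{L^2(\Omega\setminus B_r(x_0))}\leq C(\rho/r)^\alpha r^{1-n/2},\qquad r\geq\rho/2.
\end{equation}
For $r\leq4\rho$, this is the energy estimate. For $r>4\rho$, let $F\in L^2$ vanish in $B_r(x_0)$, and let $v_F$ be as in \eqref{eq:dual}. It vanishes at the boundary point nearest to $x_0$. So \eqref{eq:holder} gives $|v_F|\leq C(\rho/r)^\alpha r^{1-n/2}\|F\|_{L^2}$ on $B$. The identity $\int F:\nabla v=\int g\cdot v_F$ proves \eqref{eq:decay}.

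Let $r=2^j\rho$, $j\geq0$. Cover $\p\Omega\cap\{r\leq|x-x_0|<2r\}$ by boundedly many balls $B'$ of radius $r/8$ centered in this set. Then $v$ is a homogeneous solution in $4B'$. For $x\in B'\cap\p\Omega\setminus\Sigma_2$ and $t=c\min\{\delta(x),r\}$, the half-space estimate gives $|\nabla v(x)|\leq Ct^{-n}\|\nabla v\|_{L^1(B_t(x))}$. Integrate in $x$, and then use Proposition~\ref{prop:local} with $q=\theta=1$ and \eqref{eq:decay}:
\[
 \int_{B'\cap\p\Omega}|\nabla v|\leq C\int_{2B'\cap\Omega}\frac{|\nabla v|}{\min\{\delta,r\}}
 \leq Cr^{n/2-1}\|\nabla v\|_{L^2(4B')}\leq C2^{-j\alpha}.
\]
Summing over $j$ gives $\|\nabla v\|_{L^1(\p\Omega)}\leq C$. By \eqref{eq:green}, $\rho^{-n}\int_B|u|\leq C\|u\|_{L^\infty(\p\Omega)}$. The interior estimate then bounds $|u(x_0)|$. \qed

\subsection{Sharpness}\label{sec:sharp}
We justify Remark~\ref{rmk:sharp}. Take a prism with an edge of angle $\vartheta\in(\pi,2\pi)$. In polar coordinates $(r,\phi)$ about the edge, let $\{\phi=0\}$ be clamped and $\{\phi=\vartheta\}$ be free. Let $e$ be a unit vector along the edge, let $\nu_0$ be the outward normal of the free face, and put $\beta=\pi/(2\vartheta)$.

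Choose a cutoff $\eta(x',r)$ with small support that equals $1$ near a point of the edge and is independent of $r$ for small $r$. Choose a smooth function $\chi$ with $\chi(0)=\chi(\vartheta)=0$ and $\chi'(\vartheta)=1$. Set
\[
 u=\eta\,r^\beta\sin(\beta\phi)\,e-\frac{\lambda}{\lambda+2\mu}(\p_e\eta)\,r^{1+\beta}\chi(\phi)\,\nu_0.
\]
On the free face, the first term has traction $\lambda(\p_e\eta)r^\beta\nu_0$. The second term cancels this traction and belongs to $H^2$. Since $r^\beta\sin(\beta\phi)e$ solves the Lam\'e system, $u$ is the energy solution for some $f\in L^2$.

However, $u\notin H^{1+\beta}$ and $u\notin W^{2,2/(2-\beta)}$. Under the hypotheses of Theorem~\ref{thm:main}(2), uniqueness in $W^{2,8/7}$ shows that no other solution lies in the latter space. As $\vartheta\to2\pi$, these two exponents tend to $5/4$ and $8/7$.

\section{Discussion on the H\"older estimate}\label{sec:discussion}

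Our results do not decide the question in \cite{KL} on H\"older continuity for the mixed problem, or Nicaise's conjecture in its original form. For the mixed problem they also do not reach $p$ arbitrarily close to $1$. Indeed, $P_m(m/2-1,0)<0$. Some failure at this point is unavoidable, because Proposition~\ref{prop:cone} includes the pure traction problem, where constants are eigenfunctions.

The remaining gap is small for common materials. For $n=3$ and Poisson ratio $0.3$, the number $s_3^2$ is the smaller root of $13(\frac94-X)(\frac14-X)=8X$. Every vertex singularity $r^\beta U$ of finite energy then has $\re\beta>-0.062$, whereas finite energy alone gives $\re\beta>-1/2$. By Corollary~\ref{cor:Lq}, homogeneous solutions belong locally to $L^{48}$ on every Lipschitz polyhedron.

The upper bounds on $\kappa$ in Theorem~\ref{thm:main} are needed only to exclude nonreal eigenvalues, since $P_m(s,0)$ increases with $\kappa$. We do not know whether they can be removed.

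\end{document}
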